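\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{corollary}[lem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\K{\mathcal{K}}
\def\A{\mathcal{A}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\B{\mathcal{B}}
\def\HH{\mathcal{H}}
\def\DD{\mathbf{D}}
\def\Cp{C^1_{\rm per}}
\def\ii{\mathrm{i}}
\def\jx{\langle x\rangle}
\def\half{\frac12}
\def\epsilon{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent{\sl #1}\smallskip\par\noindent}

\title{Generic nondegeneracy and multi-bump solutions\\
for periodic logarithmic Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

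\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider the equation
$$ -\Delta u+V(x)u=Q(x)u\log u^2,\quad u>0\quad\text{in }\R^N, $$
with $\Z^N$-periodic coefficients. Its multi-bump solutions have been constructed under the
hypothesis that, up to translations, only finitely many solutions lie near the least energy level.
We prove for every $N\geq1$ that this hypothesis fails only in infinite codimension: after one
generic perturbation of $V$, it holds for all members of a given family with finitely many
parameters. For generic $V$, all positive solutions are nondegenerate and the ground state is
unique up to translations. The same results hold for power nonlinearities. For the cubic equation
we also treat sign-changing solutions and gap solitons.
\end{abstract}

\section{Introduction}
This paper is concerned with the set of solutions of
\begin{equation}\label{LS}\tag{LS}
\left\{\begin{aligned}
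&-\Delta u+V(x)u=Q(x)f(u)\quad\text{in }\R^N,\\
&u(x)\to0\quad\text{as }|x|\to\infty.
\end{aligned}\right.
\end{equation}
Here $N\geq1$, and $V$, $Q$ belong to the space $\Cp$ of $\Z^N$-periodic functions of class $C^1$.
We assume one of the following:
\begin{enumerate}
\item[(L)] $f(u)=u\log u^2$ and $Q>0$;
\item[(P)] $f(u)=u^p$ with $p>1$, $(N-2)p<N+2$, and $V>0$, $Q>0$.
\end{enumerate}
In each case $\A\subset\Cp\times\Cp$ denotes the open set of admissible pairs $(V,Q)$, and $\K(V,Q)$
denotes the set of positive classical solutions of \eqref{LS}.

\begin{remark}\label{rem:1.1}
By standard elliptic estimates, $\K(V,Q)$ is the set of positive weak solutions of finite energy.
In case (L), multiplying $u$ by a constant adds a multiple of $Q$ to $V$, so one may always assume
$V>0$.
\end{remark}

The energy of a solution is
$$ J_{V,Q}(u)=\half\int_{\R^N}|\nabla u|^2+Vu^2-\int_{\R^N}QF(u),\qquad F(u)=\int_0^uf(s)\,ds. $$
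Its infimum $b_\infty=b_\infty(V,Q)$ over $\K(V,Q)$ is positive and attained (see \cite{SS,TZ} for
case (L)), and the minimizers are called ground states. Two solutions are geometrically distinct if
they are not $\Z^N$-translates of each other.

The variational theory of multi-bump solutions goes back to S\'er\'e \cite{Se} and, for elliptic
equations, to Coti Zelati--Rabinowitz \cite{CZR}. It rests on the hypothesis that for some $\alpha>0$
\begin{equation}\label{*}\tag{$*$}
\{u\in\K(V,Q);\ J_{V,Q}(u)\leq b_\infty+\alpha\}/\Z^N\ \text{is finite}.
\end{equation}
For case (L), Tanaka and Zhang \cite[Theorem 1]{TZ} proved the following. If \eqref{*} holds,
$\omega$, $\omega'$ are ground states and $r>0$, then for every sufficiently long $P\in\Z^N$ there is a
positive solution within $H^1$-distance $r$ of $\omega+\omega'(\cdot-P)$. Similar isolation or
nondegeneracy hypotheses appear in Angenent \cite{An}, Alama--Li \cite{AL} and Ackermann \cite{A}.
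See also Montecchiari--Rabinowitz \cite{MR}, and Liu--Wei--Zou \cite{LWZ} for non-periodic
logarithmic equations.

Little is known about the validity of such hypotheses when $N\geq2$. Kabeya--Tanaka \cite{KT}
verified S\'er\'e's condition for special coefficients. Ackermann--Weth \cite{AW} introduced a weaker
condition and checked it for some classes of potentials. Alessio--Caldiroli--Montecchiari \cite{ACM}
obtained infinitely many solutions for a dense set of coefficients, by perturbations which do not
keep a prescribed period. To our knowledge it was not known whether \eqref{*} holds for a dense set of
$V\in\Cp$.

The purpose of this paper is to show that \eqref{*} fails only on a set of infinite codimension.
We first fix some terminology. The \emph{nullity} of a solution $u$ is the dimension of the space of
bounded solutions $\psi$ of
\begin{equation}\label{eq:lin}
-\Delta\psi+V\psi=Qf'(u)\psi\quad\text{in }\R^N,
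\end{equation}
and $u$ is \emph{nondegenerate} if its nullity is $0$. For an open ball $B$, let $\T$ be the space of
smooth periodic functions supported in $B+\Z^N$. We take perturbations from a space $X$ such that
\begin{enumerate}
\item[(X)] $X$ is a separable Banach space continuously embedded in $\Cp$, and for some ball $B$ its
closure in $\Cp$ contains $\T$.
\end{enumerate}
Examples are $\Cp$ itself, the periodic functions with a bounded holomorphic extension to a given tube
which is continuous up to the boundary, and the closure of $\T$ for an arbitrarily small ball.

Fix any linearly independent sequence $(w_j)$ with dense span in $X$, and let $Y_J$ be the span of
$w_1,\dots,w_J$. We say that a property holds for \emph{generic} $W\in X$ if it holds outside a
countable union of closed sets, each of which meets every translate of some $Y_J$ in a Lebesgue null
set. Such a property holds on a residual set. By Fubini's theorem, it also holds almost surely for
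every convergent random series $\sum\xi_jw_j$ with independent, absolutely continuous coefficients.

\begin{thm}\label{thm:1}
Assume (L) or (P) and fix $Q>0$. For generic $V\in\Cp$ with $(V,Q)\in\A$, every positive solution of
\eqref{LS} is nondegenerate, and geometrically distinct positive solutions have different energies.
For $V$ in an open dense subset of $\{V;\,(V,Q)\in\A\}$, the ground state is nondegenerate and unique
up to $\Z^N$-translations, and \eqref{*} holds.
\end{thm}

\noindent
In families of equations, degenerate solutions cannot be avoided. Our main result says that
non-isolated solutions can be avoided, however many parameters there are.

\begin{thm}\label{thm:2}
Assume (L) or (P), and (X). Let $T\subset\R^m$ be open, $m\geq0$, and let
$$ T\to\Cp\times\Cp\times(\R\setminus\{0\});\quad t\mapsto(V_t,Q_t,\lambda_t) $$
be smooth. For generic $W\in X$, the following hold for {\bf every} $t\in T$ such that
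$(V,Q)=(V_t+\lambda_tW,Q_t)$ belongs to $\A$.
\begin{enumerate}[(i)]
\item Every $u\in\K(V,Q)$ is isolated in $\K(V,Q)$ for the uniform norm.
\item Every $u\in\K(V,Q)$ has nullity at most $m$.
\item Each energy level contains at most $m+1$ geometrically distinct elements of $\K(V,Q)$.
\item \eqref{*} holds for every $\alpha<b_\infty$.
\end{enumerate}
\end{thm}

\noindent
In particular, a generic periodic potential produces multi-bump solutions at every depth and every
period.

\begin{corollary}\label{cor}
For generic $V\in X$, and for all $\lambda\neq0$ and $\rho>0$, the equation
$$ -\Delta u+\lambda V(x/\rho)u=u\log u^2\quad\text{in }\R^N $$
has at most three ground states modulo $\rho\Z^N$. If $\omega$, $\omega'$ are ground states, $r>0$, and
$P\in\rho\Z^N$ is long enough, it has a positive solution $u$ with
$\|u-\omega-\omega'(\cdot-P)\|_{H^1}<r$.
\end{corollary}

\noindent
For polynomial nonlinearities we need neither positivity of the solution nor positivity of
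$-\Delta+V$.

\begin{thm}\label{thm:3}
Let $f(u)=u^p$ with $p\geq3$ an odd integer. Let $\A$ be the set of pairs such that $Q$ has no zeros
and $0$ is not in the spectrum of $-\Delta+V$. Let $\K(V,Q)$ be the set of all nonzero solutions of
\eqref{LS}. Then (i)--(iii) of Theorem \ref{thm:2} hold, where in (iii) solutions are counted up to
translation and sign.
\end{thm}

\begin{remark}
We do not identify the exceptional set, and our theorems do not decide \eqref{*} for a prescribed
potential. The exceptional set is not empty, since \eqref{*} fails when $V$ and $Q$ do not depend on
$x_1$. We do not know whether, for $N\geq2$, a continuous symmetry is the only obstruction.
\end{remark}

On a bounded domain, generic nondegeneracy follows from the transversality method of Uhlenbeck
\cite{U} and Saut--Temam \cite{ST}. One only needs $u\psi\not\equiv0$ for nonzero solutions $\psi$ of
\eqref{eq:lin}. A periodic perturbation acts on all cells at once, and what one needs is
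\begin{equation}\label{eq:petri}
\sum_{n\in\Z^N}u(x+n)\psi(x+n)\not\equiv0.
\end{equation}
The cancellation in this sum can be almost complete. In case (L) with $V=0$ and $Q=\rho^2$, take
$u=e^{(N-\rho^2|x|^2)/2}$ and $\psi=\partial_1u$. By Poisson's formula the sum is
$O(\rho^{-N}e^{-\pi^2/\rho^2})$ as $\rho\to0$.

We do not prove \eqref{eq:petri} for all $V$. We show instead that a cancellation which survives
perturbations of $V$ creates further cancellations. Testing with rapidly oscillating perturbations, we
pass from an identity for $\sum_nH(u(x+n))$ to one for $\sum_n(fH')(u(x+n))$. Since $f$ is nonlinear,
repeating this step gives enough identities to separate the terms of the sum.

The strategy of proving that cancellation between the sheets of a covering has infinite codimension
is taken from Wendl's work on Petri's condition for holomorphic curves \cite{W}. There the covering is
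finite and the mechanism is different. Statement (i) of Theorem \ref{thm:2} is an analogue of
Tougeron's theorem that non-isolated singularities have infinite codimension \cite{To}, and (iii) is
similar to a theorem of Bernard--Contreras \cite{BC} on minimizing measures.

The plan of the paper is as follows. Section \ref{sec:2} contains a smooth finite dimensional
reduction (Proposition \ref{pro:chart}) and two standard lemmas. In Section \ref{sec:3} we rule out
cancellations for generic perturbations. In Section \ref{sec:4} we prove the theorems. The reduction
needs some care because $f$ is singular at $0$, and it is proved in the Appendix.

\section{Preliminaries}\label{sec:2}
\subsection{Some notation}
Integrals are over $\R^N$. We write $B_R=\{|x|<R\}$ and $\jx=(1+|x|^2)^{1/2}$. The space of continuous
functions vanishing at infinity is $C_0$, with the uniform norm $\|\cdot\|$. We may assume that the
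ball $B$ in (X) has radius less than $1/4$.

We use two classical facts about $-\Delta+q$ with $q$ continuous.
\begin{enumerate}
\item[(UC)] A solution of $-\Delta v+qv=0$ in $\R^N$ which vanishes on a nonempty open set vanishes
identically.
\item[(MP)] Suppose $q\geq\kappa^2>0$ in an open set $\Omega$. If $v\in C(\overline\Omega)$ is bounded,
$-\Delta v+qv\leq0$ in $\Omega$ and $v\leq0$ on $\partial\Omega$, then $v\leq0$ in $\Omega$.
\end{enumerate}
Comparison with $e^{-\kappa|x|}$ shows that elements of $\K(V,Q)$, and bounded solutions of
\eqref{eq:lin}, decay exponentially.

Let $h(\pi;x)$ be smooth in a parameter $\pi$, with all $\pi$-derivatives continuous in $(\pi,x)$.
We call the family $h$ \emph{tempered} if $|D_\pi^kh|\leq C_k\jx^{C_k}$ for all $k\geq0$, and
\emph{rapidly decreasing} if $|D_\pi^kh|\leq C_{k,j}\jx^{-j}$ for all $k,j\geq0$.

\subsection{A finite dimensional reduction}

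\begin{pro}\label{pro:chart}
Let $(V_0,Q_0)\in\A$ and $u_0\in\K(V_0,Q_0)$. The nullity $\nu$ of $u_0$ is finite. There exist $r>0$,
linearly independent functions $\zeta=(\zeta_1,\dots,\zeta_\nu)$ in $C_c^\infty(\R^N)$ which vanish in
$B+\Z^N$, and an open neighborhood $\U$ of $(V_0,Q_0,\int u_0\zeta)$ in $\A\times\R^\nu$, with the
following property. For $\pi=(V,Q,y)\in\U$ there are $u=u(\pi)>0$ and $\mu=\mu(\pi)\in\R^\nu$ such that
\begin{equation}\label{eq:red}
-\Delta u+Vu-Qf(u)=\mu\cdot\zeta,\qquad\int u\zeta=y,
\end{equation}
and:
\begin{enumerate}[(i)]
\item If $v\in\K(V,Q)$, $\|v-u_0\|<r$ and $\pi=(V,Q,\int v\zeta)\in\U$, then $v=u(\pi)$ and $\mu(\pi)=0$.
\item $u\leq Ce^{-\kappa|x|}$ for some $\kappa>0$. With $s=\log u$, the families $s$, $\nabla s$,
$\nabla^2s$ and $\nabla\Delta s$ are tempered.
\item Let $L=-\Delta+V-Qf'(u)$. For $h\in C_0$ there is a unique $v=Gh\in C_0$ such that
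$Lv-h\in\operatorname{span}\zeta$ and $\int v\zeta=0$. If $h$ is a rapidly decreasing family, so is $Gh$,
with bounds which depend on $h$ only through its bounds. For rapidly decreasing $h_1$, $h_2$ we have
$\int h_1Gh_2=\int h_2Gh_1$.
\end{enumerate}
\end{pro}

\noindent
We call $\pi\mapsto u(\pi)$ a \emph{chart}. The set of triples $(V,Q,v)$ with $v\in\K(V,Q)$ is a
separable metric subspace of $\A\times C_0$, and the conditions in (i) define an open subset of it.
Hence countably many charts cover all solutions for all coefficients. We fix such a collection and use
no other charts.

\begin{lem}\label{lem:g}
In a chart, $g(V,Q,y)=J_{V,Q}(u(V,Q,y))$ is smooth, and
\begin{equation}\label{eq:dg}
\nabla_yg=\mu,\qquad D_Vg[W]=\half\int Wu^2,\qquad D_Vu[W]=-G(Wu).
\end{equation}
If $\mu=0$, the map $\xi\mapsto\xi\cdot\nabla_yu$ is an isomorphism from $\ker\nabla_y^2g$ onto the space
of bounded solutions of \eqref{eq:lin}.
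\end{lem}

\begin{proof}
By Proposition \ref{pro:chart} (ii) we may differentiate under the integral sign, and \eqref{eq:dg}
follows from \eqref{eq:red}. Moreover $v=\xi\cdot\nabla_yu$ satisfies $Lv=(\nabla_y^2g\,\xi)\cdot\zeta$ and
$\int v\zeta=\xi$. So the map is well defined and injective. If $\psi$ is a bounded solution of
\eqref{eq:lin} and $\xi=\int\psi\zeta$, then $\psi-v=G0=0$, and hence $\nabla^2_yg\,\xi=0$.
\end{proof}

\subsection{Transversality and compactness}

\begin{lem}\label{lem:sard}
Let $\Theta(W,z)$ be a smooth map from an open subset of $X\times\R^d$ to $\R^M$. For generic $W$ the
following holds: if $\Theta(W,z)=0$ and $D\Theta(W,z)$ is onto, then $D_z\Theta(W,z)$ is onto.
\end{lem}

\begin{proof}
If $D\Theta$ is onto, so is its restriction to $Y_J\times\R^d$ for some $J$. Let $S_J$ be the set of
zeros of $\Theta$ at which this restriction is onto and $D_z\Theta$ is not. It is locally closed, so it
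is a countable union of closed sets on which $z$ is bounded. These sets have closed projections to $X$.

In $(W+Y_J)\times\R^d$, the zeros at which the restriction is onto form a smooth manifold. The points of
$S_J$ on it are critical points of its projection to $W+Y_J$. We conclude by Sard's theorem.
\end{proof}

\begin{lem}\label{lem:cpt}
Suppose $(V_j,Q)\to(V,Q)$ in $\A$, $u_j\in\K(V_j,Q)$ and $\limsup J_{V_j,Q}(u_j)<2b_\infty(V,Q)$. After
$\Z^N$-translations, a subsequence converges uniformly to some $u\in\K(V,Q)$, and the energies converge.
\end{lem}

\begin{proof}
The energy of $u_j$ is $\half\int Qu_j^2$ in case (L) and $(\half-\frac1{p+1})\int Qu_j^{p+1}$ in case (P).
Testing the equation with $u_j$ gives a bound in $H^1$. In case (L) we use here
$u^2\log u^2\leq C_\sigma u^{2+\sigma}$ with $\sigma$ small, and the Gagliardo--Nirenberg inequality.
Elliptic estimates then give a bound in $C^1$.

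Choose $\delta,\kappa>0$ such that $V_j-Qf(s)/s\geq\kappa^2$ for $0<s\leq\delta$. By (MP), the set
$\{u_j>\delta\}$ is not empty. If we translate a point of this set into the unit cube, any local limit is
a nonzero nonnegative solution in $H^1$. It is positive by the strong maximum principle \cite{V}, so its
energy is at least $b_\infty$. By Fatou's lemma, the sets $\{u_j>\delta\}$ therefore have bounded
diameters. After translation, (MP) gives $u_j\leq Ce^{-\kappa|x|}$, and the lemma follows.
\end{proof}

\section{Periodized identities}\label{sec:3}
Fix $(V,Q)\in\A$ and finitely many charts $u_l(y)=u_l(V,Q,y)$, which need not be different. Choose
points $y_l$ in their domains, and linear differential operators $D_l$ in $y$ with real constant
coefficients. For a quantity $\varphi$ which is defined in each chart, we write
$$ \DD[\varphi]=\sum_l(D_l\varphi_l)(y_l). $$
Let $\HH$ be the linear span of the functions
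$$ H_j(u)=u^2\big(f(u)/u\big)^j,\qquad j=0,1,2,\dots. $$
It is invariant under $H\mapsto uH'$, and
\begin{equation}\label{eq:rec}
fH_j'=\begin{cases}2H_{j+1}+2jH_j&\text{in case (L)},\\ (2+j(p-1))H_{j+1}&\text{in case (P)}.\end{cases}
\end{equation}
For $H\in\HH$ we define the continuous periodic function
$$ \Lambda_H(x)=\DD\Big[\sum_{n\in\Z^N}H(u(x+n))\Big]. $$
Thus $\Lambda_H=0$ in $B$ if and only if $\DD[\int\chi H(u)]=0$ for all $\chi\in\T$. For one chart and
$D=\xi\cdot\nabla_y$, the function $\half\Lambda_{H_0}$ is the sum in \eqref{eq:petri}.

\subsection{Rapidly oscillating perturbations}
By \eqref{eq:dg}, the derivative of $\DD[\int\chi H(u)]$ with respect to $V$ in the direction $\phi$ is
$-\B(\phi,\chi)$, where
$$ \B(\phi,\chi)=\DD\Big[\int\chi H'(u)\,G(\phi u)\Big]. $$
The next proposition is the main step of the paper.

\begin{pro}\label{pro:rank}
Let $H\in\HH$. If the bilinear form $\B$ has finite rank on $\T\times\T$, then
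$\Lambda_{uH'}=\Lambda_{fH'}=0$ in $B$.
\end{pro}

\begin{proof}
We extend $G$ and $\B$ complex linearly. Fix $j\in\{1,\dots,N\}$, and write $\partial=\partial/\partial x_j$
and $e_k=e^{\ii kx_j}$, where $k\in2\pi\N$ tends to infinity.

\step{Step 1: An expansion of $G$}
We work in one chart. Let $a=\phi u$ and $b=\chi H'(u)$ with real $\phi,\chi\in\T$. Set
$$ v_a=e_k(k^{-2}a+2\ii k^{-3}\partial a),\qquad r_a=La+4\partial^2a+2\ii k^{-1}L\partial a, $$
and define $v_b$, $r_b$ in the same way. By Proposition \ref{pro:chart} (ii), these families are rapidly
decreasing, uniformly in $k$. From
$$ L(e_kw)=e_k(k^2w-2\ii k\partial w+Lw) $$
we get $Lv_a=e_k(a+k^{-2}r_a)$. Since $\zeta$ vanishes on the support of $v_a$, we have $GLv_a=v_a$. Hence
\begin{equation}\label{eq:par}
G(e_ka)=v_a-k^{-2}G(e_kr_a),
\end{equation}
and the same holds for $b$. By the symmetry of $G$,
\begin{align*}
\int b\,G(e_ka)&=\int bv_a-k^{-2}\int e_kr_a\,Gb,\\
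\int\overline{e_k}\,b\,G(e_ka)&=\int\overline{e_k}\,bv_a-k^{-2}\int e_kr_a\overline{v_b}
+k^{-4}\int e_kr_a\overline{G(e_kr_b)}.
\end{align*}
The functions $G(e_kr_b)$ are uniformly bounded, and they are locally equicontinuous by elliptic
estimates. So the functions $r_a\overline{G(e_kr_b)}$ lie in a compact subset of $L^1$, and the last
integral tends to $0$ by the Riemann--Lebesgue lemma. The same lemma applies to the first line. We
obtain
\begin{gather}
\int b\,G(e_ka)=o(k^{-2}),\qquad\int\overline{e_k}\,b\,Ga=o(k^{-2}),\label{eq:one}\\
\operatorname{Re}\int\overline{e_k}\,b\,G(e_ka)=k^{-2}\int ab-k^{-4}\int b(La+4\partial^2a)+o(k^{-4}).
\label{eq:two}
\end{gather}
By Proposition \ref{pro:chart} (iii), the remainders, multiplied by $k^2$ and $k^4$ respectively, are
bounded in $C^i$ as functions of $y$ for every $i$. Since they tend to $0$ pointwise, so do all their
$y$-derivatives. We may therefore apply $\DD$ to \eqref{eq:one} and \eqref{eq:two}.

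\step{Step 2: Use of finite rank}
Since $\B$ has finite rank, there are finitely many $\phi_i,\chi_i\in\T$ such that
$$ \B(\phi,\chi)=\sum_i\B(\phi,\chi_i)\B(\phi_i,\chi)\quad\text{for all }\phi,\chi. $$
Thus \eqref{eq:one} gives $\B(e_k\phi,\overline{e_k}\chi)=o(k^{-4})$. Given $\chi$, choose $\phi=1$ near
its support. Comparing with \eqref{eq:two}, we find
\begin{equation}\label{eq:coef}
\DD\Big[\int\chi uH'(u)\Big]=0,\qquad\DD\Big[\int\chi H'(u)(Lu+4\partial^2u)\Big]=0.
\end{equation}
The first identity says that $\Lambda_{uH'}=0$ in $B$.

\step{Step 3: Use of the equation}
In $B+\Z^N$ we have $\zeta=0$, so $\Delta u=Vu-Qf(u)$ there for every $y$. Hence
$$ Lu+\frac4N\Delta u=\frac4NVu-Q\Big(uf'(u)-f(u)+\frac4Nf(u)\Big)=A(x)u-\beta Q(x)f(u). $$
Here $A=\frac4NV-2Q$, $\beta=\frac4N$ in case (L), and $A=\frac4NV$, $\beta=p-1+\frac4N$ in case (P).
Averaging the second identity of \eqref{eq:coef} over $j$, we get
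$A\Lambda_{uH'}-\beta Q\Lambda_{fH'}=0$ in $B$. Since $\beta Q\neq0$, the proof is complete.
\end{proof}

\subsection{Separation of translates}

\begin{lem}\label{lem:sep}
Suppose that the functions $u_l(y_l)$ are geometrically distinct solutions of \eqref{LS}, and that
$\Lambda_{H_j}=0$ in $B$ for all $j\geq0$. Then
\begin{equation}\label{eq:sep}
D_l\big(u_l(y;x)^i\big)\big|_{y=y_l}=0\quad\text{for all }l,\text{ all integers }i\geq0\text{ and all }x\in B.
\end{equation}
\end{lem}

\begin{proof}
Put $u_{l,n}(x)=u_l(y_l;x+n)$. These are pairwise different solutions, because they decay and the
$u_l(y_l)$ are geometrically distinct. By (UC), two of them agree only on a closed set with empty
interior. By Baire's theorem, the numbers $u_{l,n}(x)$ are pairwise different for $x$ in a dense subset
of $B$. By continuity it suffices to prove \eqref{eq:sep} at such a point $x$.

Let $K$ bound the orders of the $D_l$. For $z\in\C$ we have
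$$ D_l\big(u_l(y;x+n)^z\big)\big|_{y=y_l}=P_{l,n}(z)\,u_{l,n}(x)^z, $$
where $P_{l,n}$ is a polynomial of degree at most $K$. Its coefficients grow at most polynomially in $n$,
since $\log u_l$ is tempered. Therefore
$$ M(z)=\sum_{l,n}P_{l,n}(z)\,u_{l,n}(x)^z $$
is holomorphic in $\operatorname{Re}z>0$. In case (L), $M^{(j)}(2)=2^{-j}\Lambda_{H_j}(x)=0$ for all $j$,
so $M\equiv0$. In case (P), $M(2+j(p-1))=0$ for all $j$. In both cases $M$ has arbitrarily large real
zeros.

Suppose that some $P_{l,n}$ is not zero. Since $u_{l,n}(x)\to0$ as $|n|\to\infty$, exactly one of the
indices with $P_{l,n}\neq0$ gives the largest value $\varrho$ of $u_{l,n}(x)$. The others give values
below some $\varrho'\in(0,\varrho)$. For this index,
$$ M(z)=P_{l,n}(z)\varrho^z+O\big(z^K(\varrho')^z\big)\quad\text{as }z\to+\infty. $$
So $M(z)\neq0$ for large real $z$, a contradiction. Thus all $P_{l,n}$ vanish, which gives \eqref{eq:sep}.
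\end{proof}

\begin{defn}
We call $(V,Q)\in\A$ \emph{separating} if, for every $\DD$ such that the $u_l(y_l)$ are geometrically
distinct solutions, the single identity $\Lambda_{H_0}=0$ in $B$ implies \eqref{eq:sep}.
\end{defn}

\noindent
From now on we work in the setting of Theorem \ref{thm:2}, and all quantities are evaluated at
$(V,Q)=(V_t+\lambda_tW,Q_t)$. By (X) and $\lambda_t\neq0$, a finite dimensional quantity satisfies
\begin{equation}\label{eq:range}
D_W(\cdot)[X]\supset D_V(\cdot)[\T].
\end{equation}

\begin{pro}\label{pro:gen}
For generic $W\in X$, every pair $(V_t+\lambda_tW,Q_t)$ in $\A$ is separating.
\end{pro}

\begin{proof}
Fix a finite list of charts, a bound $K$ for the orders of the $D_l$, and $j\geq0$. The variable
$z=(t,(y_l),(D_l))$ ranges in a space of finite dimension $d$. Take $\chi_0,\dots,\chi_d$ from a fixed
countable subset of $\T$ which is dense for the uniform norm, and set
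$$ \Theta(W,z)=\Big(\DD\Big[\int\chi_iH_j(u)\Big]\Big)_{i=0}^d\in\R^{d+1}. $$
There are countably many such maps, and $D_z\Theta$ is never onto. By Lemma \ref{lem:sard}, for generic
$W$ none of them has a zero $(W,z)$ at which $D_W\Theta$ is onto.

Let $W$ be such an element, and suppose that the pair is not separating for some $t$. By Lemma
\ref{lem:sep} there are $\DD$ and $j$ such that $\Lambda_{H_j}$ vanishes in $B$ and $\Lambda_{H_{j+1}}$ does
not. By \eqref{eq:rec}, $\Lambda_{fH_j'}$ does not vanish in $B$. So the form $\B$ for $H=H_j$ has infinite
rank by Proposition \ref{pro:rank}. We can choose the $\chi_i$ so that the functionals $\B(\cdot,\chi_i)$
are linearly independent on $\T$. Then $\Theta(W,z)=0$, and $D_W\Theta$ is onto by \eqref{eq:range}. This
is a contradiction.
\end{proof}

\section{Isolation and nondegeneracy}\label{sec:4}
\subsection{Proof of Theorem \ref{thm:2}}
The reduced energy $g$ is smooth, but we do not know that it is analytic. We therefore use formal curves
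of critical points. Below, the composition of a smooth function with a formal series is defined through
its Taylor series.

\begin{lem}\label{lem:curve}
Let $y$ be a non-isolated critical point of a smooth function $g$ on an open subset of $\R^\nu$. Then
there is a nonzero $\gamma\in(\tau\C[[\tau]])^\nu$ such that $\nabla g(y+\gamma(\tau))=0$.
\end{lem}

\begin{proof}
We may assume that the point is $0$. Let $I\subset\C[[y_1,\dots,y_\nu]]$ be the ideal generated by the
Taylor series of $\partial_1g,\dots,\partial_\nu g$. If $I$ contained a power of the maximal ideal, we would
have $|y|^{2k}\leq C|\nabla g(y)|+C|y|^{2k+1}$ near $0$ for some $k$, and the critical point would be
isolated. Hence the quotient by $I$ has positive dimension, and $I$ lies in a prime ideal whose quotient
has dimension one. The normalization of this complete local domain is isomorphic to $\C[[\tau]]$. The
images of $y_1,\dots,y_\nu$ give $\gamma$.
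\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Each of Steps 1--3 uses a countable family of maps $\Theta$ which does not depend on $W$. We take $W$ so
that Proposition \ref{pro:gen} holds, and so that the conclusion of Lemma \ref{lem:sard} holds for all
these maps. We fix $t$ with $(V,Q)\in\A$.

\step{Step 1: Proof of (ii)}
In a chart, let $\Theta(W,t,y)=\nabla_yg$, and consider a zero of $\Theta$. Suppose that $\xi$ is
orthogonal to the range of $D\Theta$. Then $\nabla_y^2g\,\xi=0$, so $\psi=\xi\cdot\nabla_yu$ solves
\eqref{eq:lin}. By \eqref{eq:dg} and \eqref{eq:range}, we also have $\Lambda_{H_0}=0$ in $B$ for
$D=\xi\cdot\nabla_y$. Now \eqref{eq:sep} with $i=1$ gives $\psi=0$ in $B$. Hence $\psi=0$ by (UC), and
$\xi=0$.

Thus $D\Theta$ is onto, and so is $D_{(t,y)}\Theta$. It follows that $\nabla_y^2g$ has corank at most $m$.
Lemma \ref{lem:g} gives (ii).

\step{Step 2: Proof of (iii)}
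Suppose that $u_l(y_l)$, $0\leq l\leq m+1$, are geometrically distinct solutions with the same energy. They
give a zero of
$$ \Theta(W,t,y_0,\dots,y_{m+1})=\big(g_l(y_l)-g_0(y_0)\big)_{l=1}^{m+1}. $$
Taking the $D_l$ to be constants in \eqref{eq:sep}, we see that the functionals
$\phi\mapsto\int\phi\,u_l(y_l)^2$ are linearly independent on $\T$. So $D_W\Theta$ is onto. The derivatives
of $\Theta$ in the $y_l$ vanish. Hence $D_t\Theta:\R^m\to\R^{m+1}$ is onto, which is impossible.

\step{Step 3: Proof of (i)}
Suppose that a solution is not isolated. By Proposition \ref{pro:chart} (i), it corresponds in some chart
to a non-isolated critical point $y$ of $g$. Let
$$ \gamma(\tau)=\gamma_d\tau^d+\gamma_{d+1}\tau^{d+1}+\cdots,\qquad\gamma_d\neq0, $$
be given by Lemma \ref{lem:curve}. Then $\nabla_y^2g\,\gamma_d=0$, so $\gamma_d\cdot\nabla_yu$ is a nonzero
complex solution of \eqref{eq:lin}. By (UC) there is $x\in B$ at which it does not vanish. The series
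$$ \sigma(\tau)=u(y+\gamma(\tau);x)-u(y;x) $$
therefore has order exactly $d$.

Put $K=(m+1)d$. Let $E\subset\C[\tau]/(\tau^{K+1})$ be the complex span of the series
\begin{equation}\label{eq:series}
\int\phi\,u(y+\gamma(\tau))^2,\qquad\phi\in\T.
\end{equation}
A linear functional on $\C[\tau]/(\tau^{K+1})$, composed with $\varphi\mapsto\varphi(y+\gamma(\tau))$, is a
differential operator at $y$ with complex constant coefficients. If the functional vanishes on $E$, then
$\Lambda_{H_0}=0$ in $B$ for the real and the imaginary part of this operator. By \eqref{eq:sep}, the
functional vanishes on all powers of $u(y+\gamma(\tau);x)$. Hence $E$ contains
$1,\sigma,\dots,\sigma^{m+1}$, and $\dim E\geq m+2$.

Consider the real and imaginary parts of the coefficients of $\tau,\dots,\tau^K$ in \eqref{eq:series}. By
what we have shown, $m+1$ of them are linearly independent as functionals of $\phi\in\T$. Let
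$\Theta(W,t,y,\gamma_1,\dots,\gamma_K)\in\R^{m+1}$ consist of the corresponding parts of the coefficients of
$$ g\big(V_t+\lambda_tW,\ Q_t,\ y+\gamma_1\tau+\dots+\gamma_K\tau^K\big). $$
This map is determined by the chart, $K$ and the choice of coefficients, so there are countably many such
maps.

We have $\nabla_yg(y+\gamma(\tau))=0$. It follows that $g(y+\gamma(\tau))$ is a constant series, so
$\Theta=0$ at our point. It also follows that the derivatives of $\Theta$ in $y,\gamma_1,\dots,\gamma_K$
vanish there. On the other hand, $D_W\Theta$ is onto by \eqref{eq:dg} and \eqref{eq:range}. Hence
$D_t\Theta:\R^m\to\R^{m+1}$ is onto, which is impossible.

\step{Step 4: Proof of (iv)}
Suppose that infinitely many geometrically distinct solutions have energy at most
$b_\infty+\alpha<2b_\infty$. By Lemma \ref{lem:cpt}, suitable translates of them accumulate at a solution.
This contradicts (i).
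\end{proof}

\subsection{Proofs of Theorem \ref{thm:1} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The first assertion is Theorem \ref{thm:2} with $m=0$, $V_t=0$, $\lambda_t=1$ and $X=\Cp$.

Let $V$ be such a generic potential, and $u_0$ a ground state. By (iii) and (iv), there is
$\alpha\in(0,b_\infty/2)$ such that the translates of $u_0$ are the only positive solutions with energy at
most $b_\infty(V,Q)+2\alpha$. Apply Proposition \ref{pro:chart} at $u_0$, where $\nu=0$. For $V'$ near $V$ it
gives a nondegenerate solution $u(V',Q)$ with energy less than $b_\infty(V,Q)+\alpha$. By Lemma
\ref{lem:cpt} and Proposition \ref{pro:chart} (i), if $V'$ is close enough to $V$, every element of
$\K(V',Q)$ with energy at most $b_\infty(V,Q)+2\alpha$ is a translate of $u(V',Q)$. So the second
assertion holds in a neighborhood of every generic $V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
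The function $u(\rho\,\cdot)$ solves \eqref{LS} with coefficients $(\lambda\rho^2V,\rho^2)$. We apply Theorem
\ref{thm:2} with $t=(\lambda,\rho)$, $V_t=0$, $Q_t=\rho^2$ and $\lambda_t=\lambda\rho^2$. Then (iii) bounds the
number of ground states. By (iv) and Remark \ref{rem:1.1}, the theorem of Tanaka and Zhang quoted in the
Introduction applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}
In the proof of (i)--(iii) of Theorem \ref{thm:2}, positivity entered only through Proposition
\ref{pro:chart}, the decay of bounded solutions of \eqref{eq:lin}, and Lemma \ref{lem:sep}. We give their
replacements.

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $u_0\in\K(V_0,Q_0)$. Since $0$ is not in the spectrum, the integral kernel $\Gamma$ of
$(-\Delta+V_0)^{-1}$ satisfies
$$ \sup_x\int|\Gamma(x,x')|e^{2\kappa|x-x'|}\,dx'<\infty $$
for some $\kappa>0$; see \cite[Section B.7]{Si}. So this operator is bounded on $L^\infty$, on $C_0$ and on
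$C_\kappa=e^{-\kappa|x|}C_0$.

Let $v$ be a bounded solution of $(-\Delta+V_0)v=av+h$, where $a\in C_0$ and $h\in C_c(\R^N)$. Then
$v\in C_\kappa$. To see this, write $a$ as a compactly supported function plus a small one, and sum a Neumann
series. In particular $u_0$ and the bounded solutions of \eqref{eq:lin} lie in $C_\kappa$.

The linearized operator is a compact perturbation of $-\Delta+V_0$, so its kernel has a finite basis
$\psi_1,\dots,\psi_\nu$. By (UC) we can choose $\zeta$, vanishing in $B+\Z^N$, with
$\int\zeta_i\psi_j=\delta_{ij}$. The linearization of \eqref{eq:red} in $(u,\mu)$ is then injective, as one
sees by testing with the $\psi_j$. By the Fredholm alternative it is invertible, both over $C_0$ and over
$C_\kappa$.

Since $f$ is a polynomial, the implicit function theorem applies in both spaces. It gives charts which
satisfy Proposition \ref{pro:chart} (i). By Schauder estimates, $u$, $\nabla u$, $\nabla^2u$ and
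$\nabla\Delta u$ depend smoothly on $\pi$ in $C_\kappa$. The operator $G$ is symmetric, and depends smoothly on
$\pi$ as a bounded operator on $C_\kappa$. The elements of $\HH$ are polynomials, so these properties suffice
for the proofs of Lemma \ref{lem:g} and Proposition \ref{pro:rank}.

In Lemma \ref{lem:sep}, the solutions are now distinct up to translation and sign. We apply (UC) to the
$u_{l,n}$ and to their sums and differences. For a dense set of $x$, the numbers $|u_{l,n}(x)|$ are then
nonzero and pairwise different. Take $K$ even. For integers $z$ we have
$$ D_l\big(u_l(y;x+n)^z\big)\big|_{y=y_l}=P_{l,n}(z)\,u_{l,n}(x)^{z-K}, $$
where the polynomials $P_{l,n}$ have degree at most $K$ and bounded coefficients. The sum over $l,n$ vanishes
at the large even integers $z=2+j(p-1)$. Looking at the largest $|u_{l,n}(x)|$ with $P_{l,n}\neq0$, we
conclude as before that all $P_{l,n}$ vanish.

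Proposition \ref{pro:gen} and Steps 1--3 of the proof of Theorem \ref{thm:2} now apply without change.
\end{proof}

\appendix
\section{Proof of Proposition \ref{pro:chart}}
Write $f(u)=u\theta(u^2)$, where $\theta(\tau)=\log\tau$ or $\tau^{(p-1)/2}$. For $\epsilon\geq0$ we set
$$ f_\epsilon(u)=u\theta(u^2+\epsilon),\qquad c=V-Q\theta(u^2+\epsilon),\qquad q=V-Qf_\epsilon'(u). $$
When $\epsilon=0$ we consider only $u>0$. There are $\delta,\kappa>0$ such that, for $(V,Q)$ near $(V_0,Q_0)$,
$0<|u|\leq2\delta$ and $\epsilon\leq\delta^2$,
\begin{equation}\label{eq:A1}
c\geq q\geq\kappa^2,\qquad(c-q)\log u^{-2}\leq4c.
\end{equation}
Indeed, with $\tau=u^2+\epsilon$ small,
$$ (c-q)\log u^{-2}=2Q\theta'(\tau)\,u^2\log u^{-2}\leq2Q\theta'(\tau)\,\tau\log\tau^{-1}. $$
In case (L) the right side equals $2(c-V)$, and $c\to\infty$ as $\tau\to0$. In case (P) it tends to $0$, and
$c\to V>0$.

Let $q_0=V_0-Q_0f'(u_0)$. By (MP), the supremum of $|\psi|$ for a bounded solution of
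$-\Delta\psi+q_0\psi=0$ is attained in a fixed ball. So the unit ball of the space of these solutions is
compact, and the space has a finite basis $\psi_1,\dots,\psi_\nu$. By (UC), the $\psi_j$ are linearly
independent on any ball disjoint from $B+\Z^N$. We choose $\zeta_i$ supported in such a ball with
$\int\zeta_i\psi_j=\delta_{ij}$. Fix $R_0\geq1$ such that $u_0\leq\delta$ and $\zeta=0$ outside $B_{R_0}$.

\step{Step 1: A uniform linear estimate}
We claim that there are $R\geq R_0$, $\eta>0$ and $C_1$ with the following property. Let $\tilde q$ be
continuous, with
\begin{equation}\label{eq:A2}
|\tilde q-q_0|\leq\eta\ \text{ in }B_R,\qquad\tilde q\geq\kappa^2\ \text{ outside }B_{R_0}.
\end{equation}
Then for $h\in C_0$ and $\xi\in\R^\nu$, the problem
$$ -\Delta v+\tilde qv=h+\mu\cdot\zeta,\qquad\int v\zeta=\xi $$
has a unique solution $(v,\mu)\in C_0\times\R^\nu$, and $\|v\|+|\mu|\leq C_1(\|h\|+|\xi|)$.

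If the estimate fails, there are sequences with $R_j\to\infty$, $\eta_j\to0$, $\|v_j\|+|\mu_j|=1$ and
$(h_j,\xi_j)\to0$. By (MP),
$$ \|v_j\|\leq\sup_{B_{R_0}}|v_j|+\kappa^{-2}\|h_j\|. $$
So a subsequence converges locally uniformly to a bounded pair $(v,\mu)\neq0$ with
$-\Delta v+q_0v=\mu\cdot\zeta$ and $\int v\zeta=0$. By (MP), $v$ decays exponentially. Testing with the $\psi_j$
gives $\mu=0$. Then $v$ is a combination of the $\psi_j$, so $v=0$, a contradiction.

The operator $-\Delta+\max\{\tilde q,\kappa^2\}$ has a bounded inverse on $C_0$, as one sees by solving on large
balls and using (MP). Its potential differs from $\tilde q$ by a compactly supported function. So existence
follows from the Fredholm alternative.

\step{Step 2: The regularized problem}
Choose $r<\min\{\delta,\half\inf_{B_R}u_0\}$ so small that $q=V-Qf_\epsilon'(u)$ satisfies \eqref{eq:A2} whenever
$\|u-u_0\|\leq r$, $(V,Q)$ is near $(V_0,Q_0)$ and $\epsilon$ is small. Averages of such potentials also satisfy
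\eqref{eq:A2}, so Step 1 applies to differences of solutions.

Let $Z=\{u\in C_0;\,\Delta u\in C_0\}$. For $\epsilon>0$ the map
$$ \mathcal F(u,\mu)=\Big(-\Delta u+Vu-Qf_\epsilon(u)-\mu\cdot\zeta,\ \int u\zeta-y\Big) $$
is smooth from $Z\times\R^\nu$ to $C_0\times\R^\nu$. By Step 1 its derivative is invertible where
$\|u-u_0\|\leq r$. If $\U$ and $\epsilon$ are small, then $\mathcal F(u_0,0)$ has norm less than $r/(2C_1)$.

We follow the path $\mathcal F(u,\mu)=(1-\sigma)\mathcal F(u_0,0)$, $0\leq\sigma\leq1$, starting at $(u_0,0)$. By Step 1
it stays in $\|u-u_0\|\leq r/2$, and its speed in $Z\times\R^\nu$ is bounded for fixed $\epsilon$. So it ends at a
zero $(u_\epsilon,\mu_\epsilon)$. This zero is unique in $\|u-u_0\|\leq r$, and it is smooth in $\pi$ by the implicit
function theorem.

Since $f_\epsilon$ converges uniformly on bounded sets, Step 1 also shows that $(u_\epsilon,\mu_\epsilon)$ converges in
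$C_0\times\R^\nu$ as $\epsilon\to0$, uniformly in $\pi$. The limit $(u,\mu)$ solves \eqref{eq:red}.

On $B_{R_0}$ we have $u_\epsilon\geq u_0/2$. Outside $B_{R_0}$, the function $w=\delta e^{-A|x|^2}$ satisfies
$$ -\Delta w+Vw-Qf_\epsilon(w)\leq(-4A^2+CA+C)|x|^2w\leq0 $$
for large $A$. By \eqref{eq:A1} and (MP),
\begin{equation}\label{eq:A3}
C^{-1}e^{-A|x|^2}\leq u_\epsilon\leq Ce^{-\kappa|x|},
\end{equation}
uniformly in $\epsilon$ and $\pi$. The same bounds hold for $u$. In particular $u>0$. Step 1, applied to
$v-u(\pi)$, gives (i).

\step{Step 3: An estimate relative to the solution}
In Steps 3 and 4, $u$ stands for $u_\epsilon$ or for its limit, and $L=-\Delta+q$. We claim that
\begin{equation}\label{eq:A4}
|v|\leq1\ \text{ and }\ |Lv|\leq u\jx^j\quad\text{imply}\quad|v|\leq C_ju\jx^{2j+6},
\end{equation}
uniformly in $\epsilon$ and $\pi$.

Put $\ell=\log u^{-2}$ and $k=j+3$. By \eqref{eq:A3}, outside a ball depending only on $j$ we have $\ell\geq2k$ and
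$\kappa\jx\leq\ell\leq C\jx^2$. There $u\ell^k$ is a concave function of $u$, and $\Delta u=cu$. Hence by \eqref{eq:A1}
$$ L(u\ell^k)\geq\big(2kc-(c-q)\ell\big)u\ell^{k-1}\geq2\kappa^2u\ell^{k-1}. $$
By (MP), $|v|\leq Cu\ell^k$ outside the ball. Inside it, $u$ is bounded below. This proves \eqref{eq:A4}.

\step{Step 4: Proof of (ii)}
For every $l\geq0$ we have, uniformly in $\epsilon$,
\begin{equation}\label{eq:A5}
|f_\epsilon^{(l)}(u)|\leq C_lu^{1-l}(1+|\log u|)\leq C_l'u^{1-l}\jx^2.
\end{equation}
Let $\epsilon>0$, and differentiate $\mathcal F=0$ in $k\geq1$ unit directions of $\pi$. We get
$$ L(D_\pi^ku)=h_k+D_\pi^k\mu\cdot\zeta. $$
Here $h_k$ is a sum of terms $D_\pi^{k-1}u$ and $f_\epsilon^{(l)}(u)D_\pi^{j_1}u\cdots D_\pi^{j_l}u$ with $l\geq0$ and
$1\leq j_i<k$, multiplied by functions which are bounded in $\Cp$.

Suppose that $|D_\pi^ju|\leq Cu\jx^C$ for $j<k$. By \eqref{eq:A5}, $h_k$ satisfies a bound of the same form. Step 1
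bounds $\|D_\pi^ku\|+|D_\pi^k\mu|$, and then \eqref{eq:A4} gives
\begin{equation}\label{eq:A6}
|D_\pi^ku|\leq C_ku\jx^{C_k}.
\end{equation}
So \eqref{eq:A6} holds for all $k$, uniformly in $\epsilon$. By interpolation, all $\pi$-derivatives converge as
$\epsilon\to0$. Thus the limit $(u,\mu)$ is smooth in $\pi$ and satisfies \eqref{eq:A6}.

Now let $\epsilon=0$. The functions $\partial_{x_i}D_\pi^ku$ are bounded by interior gradient estimates. We
differentiate \eqref{eq:red} and the equations above in $x_i$. The same induction with \eqref{eq:A4}, starting at
$k=0$, gives $|\nabla D_\pi^ku|\leq C_ku\jx^{C_k}$. Together with \eqref{eq:A3} and \eqref{eq:A6}, this shows that
$s$ and $\nabla s$ are tempered. Finally,
$$ \Delta s=-|\nabla s|^2+V-Q\theta(e^{2s})-e^{-s}\mu\cdot\zeta. $$
We apply $W^{2,p}$ estimates and then Schauder estimates on unit balls to this equation and its
$\pi$-derivatives. They show that $\nabla^2s$ is tempered. Differentiating the equation in $x$, we see that
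$\nabla\Delta s$ is tempered as well.

\step{Step 5: Proof of (iii)}
Step 1 defines $G$. For each $j$ we have $L\jx^{-j}\geq\half\kappa^2\jx^{-j}$ outside a large ball. By (MP), $G$ is
bounded for the norm $\|\jx^j\cdot\|$, uniformly in $\pi$. The potential $q$ is tempered by (ii), and
$$ G_{\pi'}-G_\pi=-G_{\pi'}(q_{\pi'}-q_\pi)G_\pi $$
on rapidly decreasing functions. Hence $D_\pi(Gh)=G(D_\pi h-(D_\pi q)Gh)$, and the assertion on families follows by
induction. Integration by parts and $\int\zeta\,Gh_i=0$ give
$$ \int h_1Gh_2=\int(LGh_1)Gh_2=\int(Gh_1)LGh_2=\int h_2Gh_1. $$
This completes the proof of Proposition \ref{pro:chart}.\qed

\end{document}
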